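\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{Short proofs of two density bounds for sets avoiding unit distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keleti, Matolcsi, de Oliveira Filho and Ruzsa proved two theorems about sets
with no two points at distance~$1$. Such a set in $\R^n$, $n\ge2$, has upper
density at most $2^{-n}-\varepsilon_n$ if it has block structure. Every
measurable such set in the plane has upper density at most $0.258795$. We give
simpler proofs of both theorems, in stronger forms. The first proof takes half
a page, uses no stability theorem, and gives an explicit $\varepsilon_n$. The
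second adds two elementary inequalities. Its numerical part is one table,
printed in full, which can be checked without a computer.
\end{abstract}

\maketitle

\section{Introduction}

A set $A\subseteq\R^n$ is \emph{$1$-avoiding} if no two of its points are at
distance~$1$. Write $|A|$ for its outer Lebesgue measure. Its upper density is
$\overline\delta(A)=\limsup_{L\to\infty}|A\cap Q_L|/L^n$, where $Q_L$ is the
cube of side $L$ with a fixed centre. Let $m_1(\R^n)$ be the supremum of
$\overline\delta(A)$ over measurable $1$-avoiding sets. A set has \emph{block
structure} if it is a union of blocks such that distances within a block are
less than~$1$ and distances between different blocks are greater than~$1$.

We prove the two main results of Keleti, Matolcsi, de Oliveira Filho and
Ruzsa~\cite{KMOR} in the following forms.

\begin{theorem}\label{blocks}
Let $n\ge2$. Let $A_1,A_2,\ldots\subseteq\R^n$ be sets of diameter at most $1$,
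any two of which are at distance at least $1$. Then, with $\eta=2/\sqrt3-1$,
\[
\overline\delta\Bigl(\bigcup_iA_i\Bigr)\le
\frac{2}{(2+\eta)^n+(2-\eta)^n}<\frac1{2^n}.
\]
In particular this holds for every set with block structure, measurable or not.
\end{theorem}

\begin{theorem}\label{plane}
$m_1(\R^2)\le(3\sqrt{41}-13)/24=0.25872\ldots<0.258795$.
\end{theorem}

Theorem~\ref{blocks} contains Theorems 2.1 and 2.2 of \cite{KMOR}, and
Theorem~\ref{plane} contains Theorem~3.1 of \cite{KMOR}.

\subsection*{Previous proofs}
For blocks, \cite{KMOR} obtains $2^{-n}-\varepsilon_n$ with an unspecified
$\varepsilon_n>0$. The bound $2^{-n}$ comes from the Brunn--Minkowski and
isodiametric inequalities. The gain $\varepsilon_n$ uses the isodiametric
stability theorem of Maggi, Ponsiglione and Pratelli, a division of the blocks
into nearly round ones and the rest, and a bound for sphere packings. I know of
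no other proof for $n\ge3$. Without block structure, the inequality
$m_1(\R^n)<2^{-n}$ is open for $n\ge3$; see~\cite{DL}.

In the plane, the best upper bound is $m_1(\R^2)\le0.2470$, due to Ambrus,
Csisz\'arik, Matolcsi, Varga and Zs\'amboki~\cite{ACMVZ}. Every proof known to
me that reaches $0.258795$ depends on a computer verification:

\begin{center}\small
\begin{tabular}{llp{7.8cm}}
source&bound&certificate\\\hline
Keleti et al.\ \cite{KMOR}&$0.258795$&8 configurations; a sum of 97 Bessel
terms, checked on a grid of about $6\cdot10^8$ points\\
Bellitto et al.\ \cite{BPS}&$0.2565$&a weighted graph on 607 vertices\\
Ambrus, Matolcsi \cite{AM}&$0.25442$&15 configurations, checked as in
\cite{KMOR}\\
Ambrus et al.\ \cite{ACMVZ}&$0.2470$&a Bessel sum and a linear program over all
independent subsets of a 23-point set\\
Matolcsi et al.\ \cite{MRVZ}&$1/4$&a linear program over $182304$ independent
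sets\\
D\'ucz, Varga \cite{DV}&$<1/4$&a linear program over $498168$ independent
sets\\\hline
this paper&$0.258724$&2 configurations; a sum of 9 Bessel terms with integer
coefficients, checked at 83 points
\end{tabular}
\end{center}

\subsection*{What is new}
For Theorem~\ref{blocks}, we replace the neighbourhoods of radius $1/2$ used in
\cite{KMOR} by neighbourhoods of two radii with average $1/2$. The strict
inequality then comes from the convexity of $t\mapsto t^n$. The idea of
allowing controlled overlaps goes back to Blichfeldt's work on sphere
packings~\cite{Bl}. The resulting bound is explicit, and it is smaller than
$2^{-n}$ by a factor exponential in~$n$.

For Theorem~\ref{plane}, we use the Fourier method of de Oliveira Filho and
Vallentin~\cite{OV}, as does \cite{KMOR}. Our two inequalities belong to the
families used by Ambrus and Matolcsi~\cite{AM}. One is a subgraph constraint of
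DeCorte, de Oliveira Filho and Vallentin~\cite{DOV}. The other is a case of the
constraint (CT) of \cite{AM}, which we prove directly, without the triple
correlations used there. The new point is that one inequality of each kind
suffices, with equal weights, and that the whole verification then fits on the
page. Theorem~\ref{plane} simplifies the proof of the bound in \cite{KMOR}; it
does not improve the record of~\cite{ACMVZ}.

We use only the Brunn--Minkowski inequality, Parseval's identity and textbook
facts about the Bessel function $J_0$.

\section{Proof of Theorem \ref{blocks}}

We may assume that the $A_i$ are nonempty and, taking closures, compact. Put
\[
A_i(t)=\{x:\operatorname{dist}(x,A_i)<t\},
\]
and let $B$ be the closed unit ball. The Brunn--Minkowski inequality~\cite{Ga}
states that $|X+Y|^{1/n}\ge|X|^{1/n}+|Y|^{1/n}$ for nonempty compact
$X,Y\subseteq\R^n$. Since $A_i-A_i\subseteq B$, it gives
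$|B|^{1/n}\ge2|A_i|^{1/n}$. Applying it again to $A_i+sB\subseteq A_i(t)$, and
letting $s\uparrow t$, we get
\begin{equation}\label{growth}
|A_i(t)|\ge(1+2t)^n|A_i|\qquad(t>0).
\end{equation}

Let $r=1/\sqrt3$, so that $1-r<r$. We claim that, for every $x\in\R^n$,
\begin{equation}\label{cover}
\sum_i\bigl(\one_{A_i(r)}(x)+\one_{A_i(1-r)}(x)\bigr)\le2.
\end{equation}
If $x\in A_i(1-r)$ for some $i$, then every other block is at distance more
than $r$ from $x$, and the sum equals~$2$. Otherwise the sum counts the blocks
at distance less than $r$ from $x$. If there were three, they would contain
points $a_1,a_2,a_3$ with
\[
3\le\sum_{j<k}\|a_j-a_k\|^2
=3\sum_j\|a_j-x\|^2-\Bigl\|\sum_j(a_j-x)\Bigr\|^2<9r^2=3.
\]
This contradiction proves \eqref{cover}.

If $A_i$ meets $Q_L$, then $A_i(r)\subseteq Q_{L+4}$. Integrate \eqref{cover}
over $Q_{L+4}$ and apply \eqref{growth} to these blocks. As $1+2r=2+\eta$ and
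$1+2(1-r)=2-\eta$, we obtain
\[
\bigl((2+\eta)^n+(2-\eta)^n\bigr)\,\Bigl|Q_L\cap\bigcup_iA_i\Bigr|\le2(L+4)^n.
\]
Divide by $L^n$ and let $L\to\infty$. Finally,
$(2+\eta)^n+(2-\eta)^n>2\cdot2^n$ for $n\ge2$, by strict convexity.\qed

\section{Proof of Theorem \ref{plane}}

Given a measurable $1$-avoiding set, take its part in $Q_L$ and repeat it with
period $L+2$ in both coordinates. The result is still $1$-avoiding, and its
density differs from the relative density in $Q_L$ by a factor tending to~$1$.
So it suffices to bound the density $\delta$ of a measurable $1$-avoiding set
$A$ that is periodic under a square lattice.

Identify the plane with $\mathbb C$. Choose $x$ uniformly in a period square
and, independently, $\varphi$ uniformly in $[0,2\pi]$. For $z\in\mathbb C$ put
$X_z=\one_A(x+e^{i\varphi}z)$, so that $\E X_z=\delta$. Let
$\sum_\xi c_\xi e^{i\xi\cdot x}$ be the Fourier series of $\one_A$, and recall
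that
\begin{equation}\label{J}
J_0(t)=\frac1{2\pi}\int_0^{2\pi}\cos(t\cos\varphi)\,d\varphi.
\end{equation}
Parseval's identity, averaged over $\varphi$, gives $\E X_zX_w=f(|z-w|)$, where
\begin{equation}\label{f}
f(r)=\sum_\xi|c_\xi|^2J_0(r|\xi|).
\end{equation}
Here $c_0=\delta$, $f(0)=\delta$ and $f(1)=0$.

\subsection*{A triangle and its centre}
Let $a,b,c$ be the vertices of an equilateral triangle with centre $0$ and
circumradius $R=0.54$. The number $N=X_a+X_b+X_c-X_0$ is an integer, so
\[
0\le\tfrac12N(N-1)=X_aX_b+X_bX_c+X_cX_a-X_0(X_a+X_b+X_c)+X_0.
\]
Taking expectations gives
\begin{equation}\label{star}
3f(R)-3f(\sqrt3R)\le\delta.
\end{equation}

\subsection*{A rhombus and its translate}
Write $(j,k)$ for the point $(j+ke^{i\pi/3})/\sqrt7$, whose squared length is
$(j^2+jk+k^2)/7$. Consider the points
\[
\begin{array}{llll}
p=(0,0),&u=(-1,3),&v=(2,1),&q=(1,4),\\
p'=(-3,1),&u'=(-4,4),&v'=(-1,2),&q'=(-2,5).
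\end{array}
\]
The triangles $puv$ and $quv$ are equilateral with side $1$, and the second row
is the first translated by the unit vector $(-3,1)$. Hence
\[
T=X_q+X_u+X_v\qquad\text{and}\qquad T'=X_{p'}+X_{u'}+X_{v'}
\]
take only the values $0$ and $1$. The point $p$ is at distance $1$ from
$u,v,p'$, and $q'$ is at distance $1$ from $u',v',q$. So $X_p=X_{q'}=1$ forces
$T=T'=0$. That is,
\begin{equation}\label{dom}
X_pX_{q'}\le(1-T)(1-T').
\end{equation}
Put $r_k=\sqrt{k/7}$. Then $|p-q'|=r_{19}$, and the other distances in
\eqref{dom} are
\[
\begin{array}{c|ccc}
&p'&u'&v'\\\hline
q&r_{37}&r_{25}&r_{12}\\
u&r_{12}&1&r_1\\
v&r_{25}&r_{27}&1
\end{array}
\]
Taking expectations in \eqref{dom} gives
\begin{equation}\label{rhombus}
f(r_{19})-f(r_1)-2f(r_{12})-2f(r_{25})-f(r_{27})-f(r_{37})\le1-6\delta.
\end{equation}

\subsection*{Adding the inequalities}
Add \eqref{star}, \eqref{rhombus} and the identity
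$1.88f(0)+7f(1)=1.88\,\delta$. By \eqref{f}, the result is
\begin{equation}\label{sum}
\sum_\xi|c_\xi|^2\,W(|\xi|)\le1-3.12\,\delta,
\end{equation}
where
\begin{equation}\label{W}
\begin{split}
W(t)={}&1.88+7J_0(t)+3J_0(Rt)-3J_0(\sqrt3Rt)+J_0(r_{19}t)\\
&-J_0(r_1t)-2J_0(r_{12}t)-2J_0(r_{25}t)-J_0(r_{27}t)-J_0(r_{37}t).
\end{split}
\end{equation}

\begin{lemma}\label{positive}
$W(t)>0$ for all $t\ge0$.
\end{lemma}

The lemma is proved in the next section. It allows us to keep only the term
$\xi=0$ in \eqref{sum}. Since $W(0)=2.88$, we get
$2.88\,\delta^2+3.12\,\delta\le1$, and so $\delta\le(3\sqrt{41}-13)/24$.\qed

\section{Proof of Lemma \ref{positive}}

We use the classical bound
\begin{equation}\label{decay}
|J_0(x)|\le\sqrt{2/(\pi x)}<0.798/\sqrt x\qquad(x>0);
\end{equation}
see \cite[Theorem 7.31.2]{Sz}. Write \eqref{W} as
$W(t)=1.88+\sum_{j=1}^9b_jJ_0(\rho_jt)$, and put
$S_\alpha=\sum_j|b_j|\rho_j^\alpha$. Then
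\[
S_{-1/2}<21.17,\qquad S_1<24.2,\qquad S_{3/2}<27.7,\qquad S_2<33.1.
\]
For $t\ge81$, \eqref{decay} gives $W(t)>1.88-0.798\cdot21.17/9>0$. It remains
to treat $[0,81]$.

Differentiating \eqref{J} gives $|J_0'|\le2/\pi$ and $|J_0''|\le1/2$. Thus
$|W''|\le S_2/2<18$ everywhere. Bessel's equation $J_0''(x)=-J_0(x)-J_0'(x)/x$
and \eqref{decay} also give
\[
|W''(t)|\le\frac{0.798\,S_{3/2}}{\sqrt t}+\frac{2S_1}{\pi t}
<\frac{22.2}{\sqrt t}+\frac{15.5}t.
\]
Therefore $W''\le2K^2$, where
\[
K=3\ \text{ on }[0,11.5],\qquad K=2\ \text{ on }[11.5,32],\qquad
K=1.5\ \text{ on }[32,81].
\]

Suppose that $[a,b]$ lies in one of these ranges and that $y_a,y_b\ge0$ satisfy
\begin{equation}\label{test}
W(a)>y_a^2,\qquad W(b)>y_b^2,\qquad y_a+y_b\ge K(b-a).
\end{equation}
Then $W>0$ on $[a,b]$. Indeed, choose $s\in[a,b]$ with $K(s-a)\le y_a$ and
$K(b-s)\le y_b$. The function $W(t)-K^2(t-s)^2$ is concave on $[a,b]$ and
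positive at both ends, so it is positive throughout.

In Table~\ref{tab}, every node $t$ has $W(t)>y^2$, and any two consecutive
nodes satisfy the last inequality in \eqref{test}. Hence $W>0$ on
$[0,81]$.\qed

\begin{table}[tp]
\centering\small
\setlength{\tabcolsep}{4.5pt}
$0\le t\le11.5$, \ $K=3$\\[3pt]
\begin{tabular}{c|ccccccccc}\hline
$t$&0&1&2&3&3.5&3.67&3.74&3.78&3.82\\
$W$&2.88&5.00&5.24&1.34&0.162&0.026&0.0060&0.0030&0.0057\\
$y$&1.6&2.2&2.2&1.15&0.39&0.15&0.07&0.05&0.07\\\hline
$t$&3.88&4&4.25&4.7&5.3&6&6.7&7.5&8.4\\
$W$&0.020&0.080&0.30&0.78&1.10&1.14&1.54&2.26&2.01\\
$y$&0.13&0.27&0.53&0.87&1.04&1.06&1.2&1.4&1.4\\\hline
$t$&9.1&9.5&9.75&9.9&10&10.1&10.3&10.8&11.5\\
$W$&0.93&0.33&0.097&0.035&0.032&0.062&0.226&1.22&3.39\\
$y$&0.9&0.55&0.3&0.18&0.17&0.24&0.46&1.08&1.8\\\hline
\end{tabular}

\bigskip
$11.5\le t\le32$, \ $K=2$\\[3pt]
\begin{tabular}{c|ccccccccccc}\hline
$t$&11.5&13&14.5&15.5&16.2&16.6&17&17.8&19&20&21\\
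$W$&3.39&4.37&2.17&1.28&0.37&0.14&0.32&1.51&2.08&1.32&1.13\\
$y$&1.8&2&1.4&1.1&0.58&0.35&0.54&1.2&1.4&1.1&1\\\hline
$t$&22&23&24&25.5&27&28&28.8&29.3&29.8&30.6&32\\
$W$&1.04&1.41&2.49&3.84&2.68&1.19&0.40&0.22&0.43&1.63&3.09\\
$y$&1&1.1&1.5&1.9&1.6&1.05&0.6&0.44&0.6&1.2&1.7\\\hline
\end{tabular}

\bigskip
$32\le t\le81$, \ $K=1.5$\\[3pt]
\begin{tabular}{c|cccccccccccc}\hline
$t$&32&33.5&34.5&35.7&37.5&39.5&40.8&41.8&43&44.5&46.5&48\\
$W$&3.09&1.30&0.93&1.22&3.16&2.13&0.64&0.66&1.49&2.82&2.24&1.02\\
$y$&1.7&1.1&0.9&1.05&1.7&1.4&0.77&0.77&1.1&1.6&1.45&0.95\\\hline
$t$&49.5&51&52.5&53.5&54.1&54.6&55.5&57&59&60.5&62&63.5\\
$W$&2.03&3.01&1.49&0.39&0.15&0.32&1.35&2.82&2.61&1.42&2.06&2.18\\
$y$&1.4&1.7&1.1&0.58&0.35&0.5&1.1&1.6&1.5&1.1&1.4&1.4\\\hline
$t$&65&66.5&67.4&68.5&70&72&73.5&75&76.5&78&79.5&81\\
$W$&2.23&0.63&0.43&1.63&2.90&2.16&1.16&2.06&2.15&1.79&1.37&1.96\\
$y$&1.48&0.78&0.6&1.2&1.65&1.4&1&1.4&1.4&1.3&1.1&1.3\\\hline
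\end{tabular}

\medskip
\caption{The numbers $t$ and $y$ are exact. Each value of $W(t)$ is correct to
within one unit in the last place shown, and still exceeds $y^2$ when that unit
is subtracted.}\label{tab}
\end{table}

\begin{remark}[Checking the table]
Each entry needs nine values of $J_0$. For $x\le15$ these follow from the power
series, or from \cite[Table 9.1]{AS} and Taylor's formula. For $x\ge15$,
Hankel's expansion with its remainder bound \cite[\S7.32]{Wa} gives
\[
J_0(x)=\sqrt{\frac2{\pi x}}\left[\Bigl(1-\frac9{128x^2}\Bigr)
\cos\Bigl(x-\frac\pi4\Bigr)+\frac1{8x}\sin\Bigl(x-\frac\pi4\Bigr)\right]
+\epsilon,\qquad|\epsilon|<10^{-5}.
\]
For example, the smallest entry, with the terms in the order of \eqref{W}, is
\begin{align*}
W(3.78)\approx{}&1.88-2.81553+0.60057+1.15421+0.20808\\
&-0.55123+0.38818-0.59535-0.27592+0.00995=0.00296.
\end{align*}
\end{remark}

\end{document}
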